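\documentclass{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zp}{\ZZ_{(p)}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Rb}{\bar{R}}
\newcommand{\GZ}{\Gamma_0}
\newcommand{\GI}{\Gamma_1}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

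\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\title{Presentations over $\ZZ$ of the graded algebras of modular forms of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the graded algebras of modular forms with coefficients in $\ZZ$, with no prime inverted. For $\GI(N)$, $N\geq 5$, we show that generators of weights $2$ and $3$ and relations of degree at most $6$ suffice, and we count the relations. For $\GZ(N)$, $N\geq 4$, we show that the generating weight is exactly $\max(2,P-1)$, where $P$ is the largest prime factor of $N$, and we give sharp bounds on the degrees of the relations. We also find every weight above $6$ in which a generator is needed. It follows that the description of the generators conjectured by Rustom in prime level extends to a level $N>1$ precisely when $N$ is not divisible by the cube of a prime $p\geq 11$.
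\end{abstract}

\section*{Introduction}
Let $G$ be a group with $\GI(N)\subset G\subset\GZ(N)$, and let $A$ be a subring of $\CC$. Write $M_k(G,A)$ for the module of modular forms of weight $k$ on $G$ whose expansion at $\infty$ lies in $A[[q]]$. Following \cite{rustom2}, we leave out weight $1$ and consider the graded algebra:
\[ M(G,A)=A\oplus\bigoplus_{k\geq 2}M_k(G,A). \]
Its generating weight is the largest weight occurring in a minimal set of generators. Such a set exhibits $M(G,A)$ as a quotient of a weighted polynomial ring by an ideal, the ideal of relations.

Presentations of these algebras are well understood when $N$ is invertible in $A$. Rustom proved that for $N\geq5$ the algebra $M(\GI(N),\ZZ[\frac1N])$ is generated in weight at most $3$ (\cite{rustom1}), with relations in degree at most $6$ (\cite{rustom2}, Theorem 1.7). For $\GZ(N)$, the bounds $6$ and $12$ were obtained over $\ZZ[\frac1{6N}]$ by Voight and Zureick-Brown (\cite{VZB}, Proposition 11.3.1), and over $\ZZ[\frac1N]$, for $N>1$, by Kobin and Zureick-Brown (\cite{KZB}, Theorem 1.2).

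Less is known at the primes dividing the level. Rustom showed that $M(\GZ(N),\ZZ)$ needs a generator of weight $p-1$ if a prime $p\geq5$ divides $N$ exactly once (\cite{rustom2}, Theorem 2.3). For $N=p$ he found an infinite generating set (Theorem 2.9 there), and he conjectured that the forms of weight at most $6$ together with one eta quotient suffice (Conjecture 2 there). Here we work over $\ZZ$ in all levels.

The article has four parts. In the first we set up the method, which is to reduce the algebra itself modulo $p$. The reduction is a domain, so it defines an integral curve, even when the usual model of the modular curve has many non-reduced components. This curve is singular in general, but integrality alone gives the vanishing theorems that we need.

In the second part we remove the factor $\frac1N$ from Rustom's theorems on $\GI(N)$. Put $d_k=\dim M_k(\GI(N),\CC)$.

\medskip\noindent\textbf{Theorem \ref{thmG1}. }\textit{For $N\geq5$, the algebra $M(\GI(N),\ZZ)$ is generated in weights $2$ and $3$, and its ideal of relations is generated in degree at most $6$. If bases in weights $2$ and $3$ are taken as generators, then a smallest set of homogeneous defining relations has
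\[ \tbinom{d_2+1}{2}-d_4,\qquad d_2d_3-d_5,\qquad \tbinom{d_3+1}{2} \]
elements in degrees $4$, $5$ and $6$ respectively.}

\medskip
The third part concerns $\GZ(N)$. Let $P$ be the largest prime factor of $N$. Let $Q$ be the largest prime whose cube divides $N$, with $Q=1$ if $N$ is cube-free.

\medskip\noindent\textbf{Theorem \ref{thmweight}. }\textit{For $N\geq4$, the generating weight of $M(\GZ(N),\ZZ)$ is exactly $w=\max(2,P-1)$, and the ideal of relations is generated in degree at most $2w$.}

\medskip
For a prime $p\geq5$ with $p^r\,\|\,N$ and $r\geq1$, define:
\[ T_p(z)=\left(\frac{\eta(p^rz)^p}{\eta(p^{r-1}z)}\right)^2\in M_{p-1}(\GZ(N),\ZZ). \]
For $N=p$ this is the form in Rustom's conjecture. One might expect the $T_p$ to be the only generators of large weight in every level. This is true for cube-free levels, but false in general:

\medskip\noindent\textbf{Theorem \ref{thmgens}. }\textit{Let $N\geq2$, and let $k\geq8$ be even. A minimal set of generators of $M(\GZ(N),\ZZ)$ contains a form of weight $k$ if and only if $k+1$ is a prime factor of $N$ or $k<Q$. The forms of weight at most $6$ and the forms $T_p$, for $p\mid N$ and $p\geq11$, generate the algebra if and only if $Q\leq7$.}

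\medskip
Cubes also govern the relations. In particular, the bound $2w$ is attained when $Q=P\geq7$:

\medskip\noindent\textbf{Theorem \ref{thmrels}. }\textit{Suppose that $P\geq7$. Choose a minimal set of generators of $M(\GZ(N),\ZZ)$, and let $\rho$ be the least integer such that the ideal of relations is generated in degree at most $\rho$. Then:
\[ \max(P+1,\,2Q-2)\leq\rho\leq\max(P+5,\,2Q-2). \]
If $N\geq13$ is a prime congruent to $1$ modulo $3$, then $\rho=N+5$.}

\medskip
The two bounds differ by at most $4$. We do not determine $\rho$ in every case, nor do we count the generators when $Q\geq11$. The last part gives some numerical examples.

\subsection*{Notation and conventions}
We use the standard forms $E_4$, $E_6$, $\Delta$ and $\eta$, and the slash operator normalized by $(\det\gamma)^{k/2}$. We write $v_p(f)$ for the least $p$-adic valuation of a coefficient of $f$. Generators are always homogeneous, and a generating set is minimal if no proper subset generates. If $C$ is a graded algebra, $C_+$ is its part of positive weight, and the elements of $C_+^2$ are called decomposable.

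Throughout, $p$ is a prime, $\kappa=\bar{\FF}_p$, and $N=p^rM$ with $p\nmid M$. A cusp $a/c$, in lowest terms, is called \emph{outer} if $p^r\nmid c$. We put:
\[ R=M(G,\ZZ),\qquad R_{(p)}=R\otimes\Zp,\qquad \Rb=R\otimes\kappa. \]
Recall that $M_k(G,\ZZ)\otimes\CC=M_k(G,\CC)$, and that $M_k(G,\ZZ)$ is stable under $\GZ(N)$ (\cite{DI}, \S12.3).

A $T$-form for $\GZ(N)$ is a form whose only zero is the cusp $\infty$ and whose expansion is a unit of $\ZZ((q))$. The usual criteria for eta quotients (\cite{ono}, Theorems 1.64 and 1.65) give the following $T$-forms:
\[\begin{array}{c|c|c}
\text{level}&T\text{-form}&\text{weight}\\ \hline
1&\Delta(z)&12\\
2&\eta(2z)^{16}/\eta(z)^8&4\\
3&\eta(3z)^{18}/\eta(z)^6&6\\
4&\eta(4z)^8/\eta(2z)^4&2\\
6&\eta(z)^2\eta(6z)^{12}/(\eta(2z)^4\eta(3z)^6)&2\\
9&\eta(9z)^6/\eta(3z)^2&2\\
\ell\geq5\text{ prime}&\eta(\ell z)^{2\ell}/\eta(z)^2&\ell-1
\end{array}\]

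\section{Reduction modulo a prime}

\subsection{The special fiber}
We will use the following form of the $q$-expansion principle.

\begin{lem}[\cite{DR}, VII.3.12]\label{DRlem}
Let $F$ be a modular form on $\Gamma(N)$ whose expansion at $\infty$ has coefficients in $\Zp[\zeta_N]$. Then the same holds for $F|\gamma$, for every $\gamma\in\GZ(p^r)$.
\end{lem}

The next lemma is a version of Scholl's argument in \cite{scholl}.

\begin{lem}\label{scholl}
Let $G=\GZ(N)$, let $T$ be a $T$-form, and let $E\in R$ have positive weight and constant term $1$. Then $R$ is a finite $\ZZ[T,E]$-module.
\end{lem}
\begin{proof}
Let $s$ be the order of $T$ at $\infty$. Sending $f\in R_k$ to $f(q)t^k$ embeds $R/TR$ in $(\ZZ[[q]]/q^s)[t]$. The latter is finite over $\ZZ[E]$, because $E(q)$ is a unit. Hence $R/TR$ is finite over $\ZZ[E]$, and we conclude by induction on the weight.
\end{proof}

Call a divisor $N_0$ of $N$ \emph{admissible} if $p\mid N_0$ or $p\nmid N$.

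\begin{lem}\label{finite}
The $\Zp$-algebra $R_{(p)}$ is finitely generated. If $N_0$ is admissible and $p^s\,\|\,N_0$, then $R_{(p)}$ is a finite module over $M(\GZ(N_0),\Zp)$ through the map $h(z)\mapsto h(p^{r-s}z)$.
\end{lem}
\begin{proof}
Suppose that $r\geq1$. It is enough to treat $N_0=p$. For $f\in R_k$, the form $F(z)=f(z/p^{r-1})$ is invariant under $\Gamma(N)$ and under $\sm{1}{0}{pM}{1}$. Multiplying on the left by a power of this matrix moves any $\gamma\in\GZ(p)$ into $\GZ(p^r)$. So $F|\gamma$ is $p$-integral by Lemma \ref{DRlem}. The coefficients of the polynomial
\[ \prod_{\gamma\in\Gamma(N)\backslash\GZ(p)}(t-F|\gamma) \]
therefore lie in $M(\GZ(p),\ZZ)\otimes\Zp[\zeta_N]$. Thus $R_{(p)}$ is integral over $M(\GZ(p),\Zp)$. This is a finitely generated $\Zp$-domain by Lemma \ref{scholl}, so its integral closure in any finite extension of its fraction field is a finite module. Both claims follow. If $r=0$, use $F=f$ and $SL_2(\ZZ)$ instead.
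\end{proof}

The scheme $\fX=\Proj R_{(p)}$ is thus projective and flat over $\Zp$, and its generic fiber is the modular curve of $G$. As $R_k$ is saturated in $\ZZ[[q]]$, the ring $\Rb$ embeds in $\kappa[[q]][t]$ and is a domain. Hence the geometric special fiber
\[ X=\Proj\Rb \]
is an integral projective curve. Let $\CF_k$ be the sheaf on $X$ attached to the shifted module $\Rb(k)$. When $G=\GZ(N)$, all weights are understood to be even.

\begin{defn}
The period $\pi(y)$ of a point $y$ of $X$ or $\fX$ is the greatest common divisor of the weights of the forms that do not vanish at $y$.
\end{defn}

For $y\in X$, the ring $\bigoplus_k\CF_{k,y}$ is the homogeneous localization of $\Rb$ at $y$. It has a unit of weight $k$ exactly when $\pi(y)\mid k$.

\begin{cor}\label{perT}
Let $N_0$ be admissible, and let $T$ be a $T$-form of weight $n$ for $\GZ(N_0)$. Then $\pi(y)\mid n$ for all $y\in X$. If the image of $T$ in $R$ vanishes at $y$, then $\pi(y)\mid2$.
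\end{cor}
\begin{proof}
By Lemmas \ref{scholl} and \ref{finite}, neither of the images of $E_4$ and $E_6$ has a zero in common with the image of $T$.
\end{proof}

Let $g$ be the genus and $\nu$ the number of cusps of $G$.

\begin{prop}\label{cohom}
Let $G=\GZ(N)$ with $N\geq2$, or $G=\GI(N)$ with $N\geq5$. Then $X$ has arithmetic genus $g$. For $k\geq2$ we have $H^1(X,\CF_k)=0$ and $H^0(X,\CF_k)=\Rb_k$, and $\CF_k$ is generated by its global sections.
\end{prop}
\begin{proof}
The sheaf $\CO_{\fX}(k)$ is coherent and flat over $\Zp$. Its restriction to $X$ is $\CF_k$, which is torsion-free of rank one. Over $\CC$ it is the usual sheaf of forms of weight $k$, whose $H^1$ vanishes for $k\geq2$. Euler characteristics are constant in flat families, so $\chi(\CO_X)=1-g$, and for $k\geq2$:
\[ \chi(\CF_k)=\dim M_k(G,\CC)\geq\dim M_2(G,\CC)=g+\nu-1\geq g+1. \]

Let $\CK$ be the dualizing sheaf of $X$, and let $\CG$ be torsion-free of rank one. If $H^1(\CG)\neq0$, duality gives a non-zero map $\CG\to\CK$. This map is injective with cokernel of finite length, so $\chi(\CG)\leq\chi(\CK)=g-1$.

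It follows that $H^1$ vanishes for $\CF_k$ and for each of its subsheaves of colength one. No such subsheaf contains all the global sections of $\CF_k$, so these generate $\CF_k$. Finally, $\Rb_k\to H^0(\CF_k)$ is injective, and the two sides have the same dimension.
\end{proof}

\subsection{Generators and relations modulo $p$}\label{formal}
Each $R_k$ is free of finite rank, so a set of forms generates $R$ if and only if it generates $\Rb$ for every $p$. Now let $R=\CP/I$ be a presentation. We say that there is a \emph{new relation} in degree $k$ if $(I/\CP_+I)_k\neq0$. The sequence $0\to I_k\to\CP_k\to R_k\to0$ splits, so the formation of the finitely generated group $(I/\CP_+I)_k$ commutes with tensoring by $\kappa$. Hence $R$ has a new relation in degree $k$ if and only if $\Rb$ has one for some $p$, with respect to the same generators.

These generators need not be minimal modulo $p$, so we use the following formalism. Let $C=\CP/I$ be any presentation of a graded $\kappa$-algebra, let $k$ exceed the weights of all the variables, and put:
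\[ U_k=(\CP/\CP_+I)_k. \]
There is a new relation in degree $k$ exactly when $U_k\to C_k$ is not injective. Suppose that $a,b\in C$ have positive weights adding up to $k$. The product of lifts of $a$ and $b$ has a class $a*b\in U_k$ which does not depend on the lifts. These classes span $U_k$. The symbol is bilinear and symmetric, and $ab*c=a*bc$ for $a,b,c$ of positive weight. Since $\CP_+^2/\CP_+^3=\Sym^2(\CP_+/\CP_+^2)$, there is also a linear map:
\begin{equation}\label{symbol}
U_k\to\Sym^2(C_+/C_+^2),\qquad a*b\mapsto\bar a\,\bar b.
\end{equation}

\subsection{Some units of weight one}
Suppose that $r\geq1$, and put $D=\Delta(p^rz)^p/\Delta(p^{r-1}z)\in R$. The zeros of $D$ are exactly the cusps that are not outer. Consequently:
\begin{itemize}
\item[(U)] A meromorphic form on $G$ with expansion in $\ZZ((q))^\times$, and with no zero or pole in the upper half plane or at an outer cusp, is a unit of $R[1/D]$.
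\end{itemize}

We build such forms from the Klein forms (\cite{KL}, Chapter 2, \S1). For $a=(a_1,a_2)\in\QQ^2\setminus\ZZ^2$ and $\xi=e^{2\pi i(a_1z+a_2)}$, these are given, up to a constant factor, by:
\[ \fk_a(z)=e^{\pi ia_2(a_1-1)}q^{a_1(a_1-1)/2}(1-\xi)\prod_{n\geq1}\frac{(1-q^n\xi)(1-q^n\xi^{-1})}{(1-q^n)^2}. \]
They have weight $-1$, and for $\gamma\in SL_2(\ZZ)$ and $m\in\ZZ^2$ they satisfy:
\begin{equation}\label{klein}
\fk_a|\gamma=\fk_{a\gamma},\qquad \fk_{a+m}=(-1)^{m_1m_2+m_1+m_2}e^{\pi i(m_2a_1-m_1a_2)}\fk_a.
\end{equation}
The order of $\fk_a$ at $\infty$ depends only on $a_1$ modulo $\ZZ$, and it is zero if $a_1\in\ZZ$. We abbreviate $\fk_{(t,0)}$ to $\fk_t$. Both quotients below are classical. The first is a value of Kronecker's theta quotient, and the second is a value of the quotient $\psi_2^3/\psi_3$ of division polynomials.

\begin{lem}\label{units}\leavevmode
\begin{enumerate}
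\item Suppose that $p\mid N$ and $N\neq p,4$. Let $G=\GZ(N)\cap\GI(p)\cap\GI(N/p)$. Then
\[ u(z)=\frac{\fk_{1/p+p/N}}{\fk_{1/p}\,\fk_{p/N}}(Nz) \]
is a unit of weight $1$ in $R[1/D]$. If $N=p^2$, its expansion lies in $q\ZZ[[q^p]]$.
\item Let $N=p\geq5$ and $G=\GI(p)$. For $d\in\FF_p^\times$, the form
\[ u_d(z)=\frac{\fk_{2d/p}^3}{\fk_{d/p}^3\,\fk_{3d/p}}(pz) \]
is a unit of weight $1$ in $R[1/D]$. We have $u_d|\gamma=u_{\alpha d}$ for $\gamma=\sm{\alpha}{*}{*}{*}\in\GZ(p)$. The value of $u_d/u_1$ at the cusp $0$ lies in $\ZZ[\zeta_p]$ and is congruent to $d^{-1}$ modulo $1-\zeta_p$.
\end{enumerate}
\end{lem}
\begin{proof}
A matrix $\gamma=\sm{\alpha}{\beta}{c}{\delta}\in\GZ(N)$ acts on $Nz$ through $\gamma^*=\sm{\alpha}{N\beta}{c/N}{\delta}$.

For (1), put $a=(1/p,0)$ and $b=(p/N,0)$. For $\gamma\in G$, the vectors $m=a\gamma^*-a$ and $n=b\gamma^*-b$ are integral and proportional, with $m_2=N\beta/p$ and $n_2=p\beta$. By \eqref{klein}:
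\[ (u|\gamma)/u=(-1)^{m_1n_2+m_2n_1}e^{\pi i(m_2b_1+n_2a_1)}=e^{2\pi i\beta}=1. \]
The product formula shows that $u/q$ is an integral power series in $q^p$ and $q^{N/p}$ with constant term $1$. Let $\mathfrak c$ be an outer cusp, and write $N\mathfrak c=\sigma\infty$ with $\sigma\in SL_2(\ZZ)$. The upper left entry of $\sigma$ is divisible by $p$, so the first coordinate of $a\sigma$ is an integer. Hence $\fk_{a\sigma}$ has order zero, while $\fk_{(a+b)\sigma}$ and $\fk_{b\sigma}$ have equal orders. Now apply (U).

For (2), formula \eqref{klein} shows that $\fk_{2a}^3\fk_a^{-3}\fk_{3a}^{-1}$ depends only on $a$ modulo $\ZZ^2$: the signs cancel, and $3\cdot2^2-3-3^2=0$. This gives the transformation law. At an outer cusp each factor has order zero, as in (1), so (U) applies. Up to a factor independent of $d$, the constant term of $u_d$ at $0$ is
\[ \frac{(1-\zeta^{2d})^3}{(1-\zeta^d)^3(1-\zeta^{3d})},\qquad\zeta=e^{-2\pi i/p}. \]
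The last claim follows, since for $p\nmid j$ the unit $(1-\zeta^{jd})/(1-\zeta^j)$ is congruent to $d$ modulo $1-\zeta$.
\end{proof}

\section{Generators and relations of $M(\GI(N),\ZZ)$}

\begin{prop}\label{periodone}
Let $G=\GI(N)$ with $N\geq5$. For every prime $p$, all points of $X$ have period $1$. Hence $\CF_1$ is invertible and $\CF_k=\CF_1^{\otimes k}$.
\end{prop}
\begin{proof}
Let $\CY$ be the smooth curve over $\Zp$ classifying generalized elliptic curves with an embedding of $\mu_N$ that meets every component of every geometric fiber. It is proper if $p\nmid N$, and for every $p$ we have $H^0(\CY,\omega^{\otimes k})=M_k(G,\Zp)$ (\cite{DI}, \S9.3 and Theorem 12.3.7). The $j$-invariant is a separated quasi-finite map $\CY\to\mathbb P^1$ under which $\CO(1)$ pulls back to $\omega^{\otimes12}$. So $\omega$ is ample, and $\omega^{\otimes k}$ is globally generated for all large $k$. We obtain a map $\CY\to\fX$, which is an isomorphism on generic fibers, and all points of its image have period $1$. If $p\nmid N$, this map is surjective.

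Suppose that $p\mid N$, and let $y$ be a point of the special fiber of $\fX$. If $D$ does not vanish at $y$, then $\pi(y)=1$ by Lemma \ref{units}: use (1) if $N\neq p$ and (2) if $N=p$.

Otherwise the prime ideal of $y$ contains a minimal prime of $DR_{(p)}$, which is homogeneous of height one. That prime does not contain $p$, since $pR_{(p)}$ is a non-zero prime not containing $D$. So $y$ lies in the closure of a cusp at which $D$ vanishes, say $\sm{a}{b}{c}{d}\infty$ with $p^r\mid c$. This cusp is described by the Tate curve with the embedding $\zeta_N\mapsto q^{c/N}\zeta_N^d$. As $p^r\mid c$, the restriction of the embedding to $\mu_{p^r}$ is the $d$th power map into $\mathbb G_m$, which is a closed immersion over $\ZZ$. Its restriction to $\mu_M$ extends over $\Zp[\zeta_M]$. The cusp therefore extends to a $\Zp[\zeta_M]$-point of $\CY$. Its closure in $\fX$ lies in the image of $\CY$, and again $\pi(y)=1$.
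\end{proof}

The results of Mumford used in \cite{rustom2} are stated for smooth curves; for integral curves, compare \cite{fujita}. We prove what we need by means of Green's vanishing theorem (\cite{green}) and the kernel bundle method of \cite{GL}. We include the argument to make clear that singularities and the characteristic play no role in it.

\begin{lem}\label{koszul}
Suppose either that $G=\GI(N)$ with $N\geq5$, or that $G=\GZ(N)$, $\nu\geq4$ and all points of $X$ have period $2$. Put $V=\Rb_2$. Then the Koszul complex
\[ \textstyle\bigwedge^2V\otimes\Rb_{k-4}\to V\otimes\Rb_{k-2}\to\Rb_k\to0 \]
is exact at $\Rb_k$ for $k\geq4$, and at $V\otimes\Rb_{k-2}$ for $k\geq6$.
\end{lem}
\begin{proof}
In both cases $\nu\geq4$, the sheaves $\CF_k$ are invertible, and $\CF_k\otimes\CF_l=\CF_{k+l}$. Moreover $h^1(\CF_k)\leq g$ for $k\geq0$. For $k\neq1$ this is Proposition \ref{cohom}. For $k=1$ it holds because $\chi(\CF_1)=\nu/2>0$, as in characteristic $0$, so that $\CO_X$ embeds in $\CF_1$.

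Let $\CE$ be the kernel of the surjection $V\otimes\CO_X\to\CF_2$. It is locally free of rank $m=g+\nu-2\geq g+2$, with determinant $\CF_2^{-1}$. We claim that:
\begin{equation}\label{vanish}
H^1(X,\textstyle\bigwedge^j\CE\otimes\CF_k)=0\qquad\text{for }j=1,2\text{ and }k\geq2.
\end{equation}
The dual of this space is $H^0(\bigwedge^s\CE\otimes\CG)$, where $s=m-j$ and $\CG=\CK\otimes\CF_{k-2}^{-1}$. Here $h^0(\CG)=h^1(\CF_{k-2})\leq g\leq s$.

Choose general smooth points $y_0,\dots,y_m$ of $X$. As $X$ is integral and $\CG$ is torsion-free, evaluation at these points gives a basis of $V^*$, and no non-zero section of $\CG$ vanishes at $s$ of them. View a section of $\bigwedge^s\CE\otimes\CG$ as an element of $\bigwedge^sV\otimes H^0(\CG)$. Its coordinates are sections of $\CG$, indexed by the subsets $J\subset\{0,\dots,m\}$ of size $s$. The fiber of $\CE$ at $y_i$ is the kernel of evaluation at $y_i$, so the coordinate indexed by $J$ vanishes at $y_i$ for all $i\in J$. Every coordinate is therefore zero, which proves \eqref{vanish}.

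The case $j=1$ shows that $V\otimes\Rb_{k-2}\to\Rb_k$ is onto for $k\geq4$, with kernel $H^0(\CE\otimes\CF_{k-2})$. Tensor the exact sequence
\[ 0\to\textstyle\bigwedge^2\CE\to\bigwedge^2V\otimes\CO_X\to\CE\otimes\CF_2\to0 \]
with $\CF_{k-4}$. The case $j=2$ then shows that $\bigwedge^2V\otimes\Rb_{k-4}$ maps onto this kernel for $k\geq6$.
\end{proof}

\begin{thm}\label{thmG1}
For $N\geq5$, the algebra $M(\GI(N),\ZZ)$ is generated in weights $2$ and $3$, and its ideal of relations is generated in degree at most $6$. If bases in weights $2$ and $3$ are taken as generators, then a smallest set of homogeneous defining relations has
\[ \tbinom{d_2+1}{2}-d_4,\qquad d_2d_3-d_5,\qquad \tbinom{d_3+1}{2} \]
elements in degrees $4$, $5$ and $6$ respectively.
\end{thm}
\begin{proof}
By Section \ref{formal} we may work with $\Rb$, for each $p$ in turn. Lemma \ref{koszul} gives $\Rb_k=V\Rb_{k-2}$ for $k\geq4$, which proves generation. Since $a*bc=b*ac$, the lemma also shows that the subspace $V*\Rb_{k-2}$ of $U_k$ maps isomorphically onto $\Rb_k$ for $k\geq6$. If $k\geq7$, one entry of any symbol has weight at least $4$ and so lies in $V\Rb_+$. Thus $U_k=V*\Rb_{k-2}$, and there is no new relation in degree $k$.

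Now take bases as generators. In degrees $4$ and $5$ we have $(\CP_+I)_k=0$, which gives the first two numbers. In degree $6$ we have $U_6=(V*\Rb_4)\oplus\Sym^2\Rb_3$, so the kernel of $U_6\to\Rb_6$ has dimension $\binom{d_3+1}{2}$. These dimensions do not depend on $p$. Hence, over $\ZZ$, the groups $(I/\CP_+I)_k$ are free of the stated ranks.
\end{proof}

\section{Generators and relations of $M(\GZ(N),\ZZ)$}
From now on $R=M(\GZ(N),\ZZ)$ with $N\geq2$, and $w=\max(2,P-1)$.

\subsection{The upper bound}\label{upper}
For smooth stacky curves, \cite{VZB} and \cite{KZB} bound presentations in terms of local invariants of the stacky points. On the singular curve $X$, the periods take over this role.

\begin{lem}\label{periods}
Let $y$ be a closed point of $X$.
\begin{enumerate}
\item If $p\mid N$ and $p\geq5$, then $\pi(y)\mid p-1$.
\item If $N\geq4$, then $\pi(y)\leq w$.
\item If $p\nmid N$ or $p\leq7$, then $\pi(y)\leq6$.
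\end{enumerate}
\end{lem}
\begin{proof}
Corollary \ref{perT} with $N_0=p$ gives (1), and also (3) when $p\mid N$.

For (2), suppose first that $P\leq3$. Then one of $4$, $6$, $9$ is an admissible divisor, so $\pi(y)=2$. If $P\geq5$, use $N_0=p$ when $p\mid N$, and $N_0=P$ otherwise. This proves (2) unless $P=5$ and $p=3$ divides $N$. In that case Lemma \ref{finite} reduces us to $N=15$. If $D$ vanishes at $y$, then $\pi(y)=2$ by Corollary \ref{perT}, as $D$ is a $T$-form of level $3$. If not, consider:
\[ \frac{\eta(3z)^3\eta(15z)^3}{\eta(z)\eta(5z)}\in M_2(\GZ(15),\ZZ). \]
Its $24$th power is $D(z)D(5z)$, so by (U) it is a unit of $R[1/D]$. Again $\pi(y)=2$.

It remains to prove (3) when $p\nmid N$. By Corollary \ref{perT} we may assume that $\Delta$ does not vanish at $y$. Choose a multiple $L\geq3$ of $N$ which is prime to $p$. Let $Y$ be the affine moduli scheme of elliptic curves with a basis of the $L$-torsion, over the Witt vectors $W$ of $\kappa$. Let $\mathcal H\subset GL_2(\ZZ/L\ZZ)$ be the group of matrices that are upper triangular modulo $N$. By the $q$-expansion principle:
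\[ R[1/\Delta]\otimes W=\bigoplus_{k\in\ZZ}H^0(Y,\omega^{\otimes k})^{\mathcal H}. \]
Choose $y'\in Y(\kappa)$ above $y$. Its stabilizer $\mathcal I\subset\mathcal H$ is the group $\Aut(E,\Sigma)$ of the corresponding elliptic curve $E$ with its cyclic subgroup $\Sigma$ of order $N$. Let $s$ be a section of $\omega$ that is non-zero at $y'$ and vanishes at the other points of the orbit of $y'$. Then
\[ \sum_{\gamma\in\mathcal H/\mathcal I}\gamma\Big(\prod_{\epsilon\in\mathcal I}\epsilon s\Big) \]
is invariant, has weight $|\mathcal I|$, and is non-zero at $y'$. So $\pi(y)$ divides $|\mathcal I|$.

Finally $|\mathcal I|\leq6$; see also \cite{KZB}, Theorem 1.3. Indeed, otherwise either $p=3$ and $\mathcal I$ is non-abelian of order $12$ with a normal subgroup of order $3$, or $p=2$ and $\mathcal I$ contains the quaternion group (\cite{silverman}, Appendix A). In both cases the commutator subgroup has an element $\epsilon$ of order $p$, which acts trivially on the cyclic group $\Sigma$. But $\epsilon-1$ has degree $3$ if $p=3$ and $4$ if $p=2$, while $N>1$ is prime to $p$. This is a contradiction.
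\end{proof}

Fix a non-zero $f\in\Rb_2$, and put $C=\Rb/f\Rb$. Let $Z$ be the finite set of zeros of $f$ on $X$. It contains every point of period greater than $2$. For $y\in Z$, define graded rings:
\[ \Lambda^y=\bigoplus_{k\in2\ZZ}(\CF_k/f\CF_{k-2})_y,\qquad\Lambda=\prod_{y\in Z}\Lambda^y. \]
Proposition \ref{cohom}, applied to the injections $f:\CF_{k-2}\to\CF_k$, identifies $C$ with a subring of $\Lambda$ such that:
\begin{equation}\label{CL}
C_k=\Lambda_k\ \text{ for }k\geq4,\qquad\Lambda_2=\Lambda_0C_2.
\end{equation}
In particular $\Lambda^y_j\Lambda_2=\Lambda^y_jC_2$ for every $j$. Put $n_y=\max(4,\pi(y))$, which is a multiple of $\pi(y)$, and choose a unit $t_y$ of $\Lambda^y$ of weight $n_y$. We regard $t_y$ as an element of $C$ whose other components are zero.

In weights greater than $2$, the algebras $\Rb$ and $C$ have the same spaces of indecomposables. They also have new relations in the same degrees $k>2$. To see this, write $\Rb=\CP/I$ and $C=\CP/(I,F)$, where $F$ lifts $f$. As $f$ is not a zero divisor, $I\cap F\CP=FI$. So $I_k\subset\CP_+I+F\CP$ if and only if $I_k\subset\CP_+I$.

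\begin{prop}\label{bounds}
Let $n=\max_{y\in Z}n_y$.
\begin{enumerate}
\item If $k>n_y$, then all elements of $\Lambda^y_k$ are decomposable in $C$. In particular, $\Rb$ is generated in weight at most $n$.
\item Let $x\in Z$, and let $m\geq4$ be even. Suppose that $n_y\leq m$ for all $y\neq x$, and that $C$ is generated by $t_x$ and elements of weight at most $m$. Then a presentation of $\Rb$ has no new relation in any degree $k>m+n$ that exceeds the weights of its generators. The hypotheses always hold for $m=n$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{CL} we have:
\begin{equation}\label{factor}
\Lambda_j^y=t_yC_{j-n_y}\ \text{ for }j\geq n_y+4,\qquad\Lambda^y_{n_y+2}=\Lambda^y_{n_y}C_2.
\end{equation}
This proves (1).

For (2) we work with $C$. Let $U'\subset U_k$ consist of the sums $\sum_yt_y*c_y$ with $c_y\in\Lambda^y_{k-n_y}$. The image of such a sum in $C_k$ has components $t_yc_y$, so $U'\to C_k$ is injective. We must show that $U'=U_k$.

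We claim that $a*b\in U'$ whenever $b\in\Lambda^y_j$ with $j>n_y$. If $j\geq n_y+4$, then $b=t_yc$ with $c\in\Lambda^y_{j-n_y}\subset C$, and $a*b=t_y*ac$. If $j=n_y+2$, then by \eqref{factor} we may assume that $b=b'b''$ with $b'\in\Lambda^y_{n_y}$ and $b''\in C_2$. Then $a*b=b''*ab'$, where $ab'\in\Lambda^y_{k-2}$ and $k-2\geq n_y+4$. This reduces us to the first case.

Now $U_k$ is spanned by the symbols $a*b$ in which $a$ has weight at most $m$ or $a=t_x$. In such a symbol $b$ has weight $j>4$, so we may assume that $b\in\Lambda^y_j$ for some $y$. If $a$ has weight at most $m$, then $j>n\geq n_y$. If $a=t_x$ and $y\neq x$, then $j>m\geq n_y$. The claim applies in both cases. If $a=t_x$ and $y=x$, the symbol lies in $U'$ by definition.
\end{proof}

\subsection{The reduction of the outer cusps}
In this subsection $p\geq5$ and $r\geq1$. Put $T=T_p$, so that $D=T^{12}$, and put $e_4=E_4(p^rz)$ and $e_6=E_6(p^rz)$. Let:
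\[ B=\Rb[1/T],\qquad\fm=\sqrt{(e_4,e_6)B}. \]
By Lemmas \ref{scholl} and \ref{finite}, the forms $T$ and $e_4$ have no common zero. So $\fm$ describes all common zeros of $e_4$ and $e_6$ on $X$. Every other point has period at most $6$. The aim of this subsection is to prove:

\begin{prop}\label{local}\leavevmode
\begin{enumerate}
\item We have $B/\fm=\kappa[T^{\pm1}]$. Thus $\fm$ defines a single point $x\in X$, and $\pi(x)=p-1$.
\item If $r\leq2$, then $(\fm/\fm^2)_k=0$ unless $k\equiv2$, $4$ or $6\pmod{p-1}$.
\item If $r\geq3$, then $(\fm/\fm^2)_k\neq0$ for every even $k$.
\end{enumerate}
\end{prop}

When $r=1$ we write $\tilde h=p^{k/2}h|W_p$ for a form $h$ of weight $k$, as in \cite{rustom2}, where $W_p$ is the Atkin--Lehner involution. This defines an automorphism of $R\otimes\QQ$, and $\tilde{\tilde h}=p^kh$. It sends $h(pz)$ to $h(z)$ if $h$ has level $M$. The transformation law of $\eta$ gives:
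\begin{equation}\label{Ttilde}
p\tilde T=\pm\left(\eta(z)^p/\eta(pz)\right)^2\equiv\pm1\pmod p.
\end{equation}

\begin{lem}\label{outer}
For any $G$ between $\GI(N)$ and $\GZ(N)$, the closure of an outer cusp meets the special fiber. At each point where it does, $e_4$ and $e_6$ vanish and $T$ does not.
\end{lem}
\begin{proof}
The first claim holds by properness. If $\mathfrak c$ is outer, then $p^{r-1}\mathfrak c$ is equivalent to $0$ under $\GZ(p)$. By \eqref{Ttilde} in level $p$, the form $e_4^{p-1}-p^4T^4$ vanishes at $\mathfrak c$. So does $e_4^3-e_6^2$. Hence $e_4$ and $e_6$ vanish at each specialization of $\mathfrak c$ in characteristic $p$, and then $T$ cannot.
\end{proof}

We begin with $r=1$. The descent on $v_p(\tilde F)$ below is the one used by Rustom in prime level (\cite{rustom2}, Theorems 2.6 and 2.9).

\begin{lem}\label{rone}
If $r=1$, then $B/\fm=\kappa[T^{\pm1}]$, and $\fm$ is generated by forms of weights $2$, $4$ and $6$. If $N=p$, then $\fm=(e_4,e_6)$.
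\end{lem}
\begin{proof}
The moduli stack of level $\GZ(N)$ over $\Zp$ is regular, and it is finite over the stack of level $1$. Its special fiber consists of two copies $Y_\infty$ and $Y_0$ of the stack of level $\GZ(M)$ over $\FF_p$, crossing transversally at the supersingular points. A form $h$ of weight $k$ has order $v_p(h)$ along $Y_\infty$, and order $v_p(\tilde h)-k$ along $Y_0$ (\cite{DR}, V.1, VI.6.9 and VII.3).

Let $S\subset R_{(p)}$ be the graded subring of forms $F$ with $v_p(\tilde F)\geq0$. For $F\in S_k$, the form $\tilde F$ is a section of $\omega^{\otimes k}$ on the whole stack. Such sections make up a finite module over $\Zp[E_4,E_6]$. Hence $S$ is finite over $\Zp[e_4,e_6]$, and $S_k\subset(e_4,e_6)$ for large $k$.

Now let $F\in R_{(p)}$ have weight $k$, with $v_p(\tilde F)=-a<0$. Then $p^a\tilde F$ is a section on the whole stack, and it vanishes to order at least $a$ along $Y_0$. Its restriction to $Y_\infty$ vanishes to order at least $a$ at the supersingular points. It is therefore divisible by the $a$th power of the Hasse invariant, which has simple zeros there and has expansion $1$. As $p\geq5$, the quotient lifts to a form $h$ of weight $k-a(p-1)$ on $\GZ(M)$ over $\Zp$ (see for instance \cite{KZB}, Theorem 1.4). Thus $p^a\tilde F\equiv h\pmod p$. By \eqref{Ttilde}, for a suitable sign, $F'=F\pm T^ah(pz)$ satisfies $v_p(\tilde F')>-a$. After finitely many such steps we reach an element of $S$.

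Let $J\subset B$ be the ideal generated by the forms $h(pz)$, with $h$ of level $M$ and positive weight. We have shown that $\Rb_k\subset J+\kappa[T]$ for large $k$, so $B=J+\kappa[T^{\pm1}]$. We have $J\subset\fm$ by Lemma \ref{finite} in level $M$, and $\fm\neq B$ by Lemma \ref{outer}. Non-zero homogeneous elements of $\kappa[T^{\pm1}]$ are units, so $J=\fm$ and $B/\fm=\kappa[T^{\pm1}]$.

Finally, $M(\GZ(M),\ZZ)\otimes\kappa$ is generated by $E_4$ and $E_6$ if $M=1$. If $M>1$, it is generated in weight at most $6$ by Lemma \ref{periods}(3) and Proposition \ref{bounds}(1).
\end{proof}

To treat higher powers of $p$ we pass to $\Gamma'=\GZ(N)\cap\GI(p)$. Let $R'$, $B'$ and $\fm'$ be the analogues of $R$, $B$ and $\fm$ for $\Gamma'$. We identify $H=\GZ(N)/\Gamma'$ with $\FF_p^\times$ by the upper left entry, and write $[\alpha]$ for the action of $\alpha\in H$. As $|H|$ is prime to $p$, the ring of invariants of $B'$ is $B$, and it is a direct summand of $B'$ as a $B$-module. In particular $\fm'\cap B=\fm$. Define:
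\[ v=\sum_{d\in\FF_p^\times}d\cdot u_d(p^{r-1}z)\in B'_1. \]
By Lemma \ref{units}(2) we have $[\alpha]v=\alpha^{-1}v$. By the same lemma, $v/u_1(p^{r-1}z)$ takes the value $\sum_dd\cdot d^{-1}=-1$ at a specialization of the cusp $0$. So Lemma \ref{outer} gives $v\notin\fm'$, and $v^{p-1}\in B\setminus\fm$.

\begin{lem}\label{tame}
If $B/\fm=\kappa[T^{\pm1}]$, then $B'/\fm'=\kappa[v^{\pm1}]$ and $(\fm'/\fm'^2)^H=\fm/\fm^2$.
\end{lem}
\begin{proof}
Modulo $\fm$, the element $v^{p-1}$ is a non-zero multiple of $T$. So $v$ is a unit of $B'/\fm B'$ on which $H$ acts by a faithful character. Decomposing into eigenspaces gives:
\[ B'/\fm B'=\bigoplus_{i=0}^{p-2}(B/\fm)v^i=\kappa[v^{\pm1}]. \]
This ring is reduced, so $\fm'=\fm B'$. Averaging over $H$ gives $(\fm^jB')^H=\fm^j$ for all $j$, and the second claim follows.
\end{proof}

Suppose now that $r\geq2$, and let $\tau=\sm{1}{1/p}{0}{1}$. For $\gamma=\sm{\alpha}{\beta}{c}{\delta}\in\GZ(N)$ and $j=\alpha^2$, we have:
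\begin{equation}\label{conj}
\tau^{-j}\gamma\tau=\begin{pmatrix}\alpha-jc/p&\ \beta+(\alpha-j\delta)/p-jc/p^2\\ c&\delta+c/p\end{pmatrix}.
\end{equation}
This matrix lies in $\GZ(N)$ and has the same class in $H$ as $\gamma$. In particular $\tau$ normalizes $\Gamma'$. So if $\sum a_nq^n$ lies in $R'$, then so does its part supported on any one class $n\equiv a\pmod p$. As $T$ is a series in $q^p$, we obtain a second grading, by $\FF_p$:
\begin{equation}\label{grading}
B'=\bigoplus_{a\in\FF_p}B'\cl a,\qquad[\alpha]B'\cl a=B'\cl{\alpha^2a}.
\end{equation}
The second formula follows from \eqref{conj}.

The map $h(z)\mapsto h(pz)$ identifies the ring $B'$ of level $N/p$ with $B'\cl0$. Indeed, $\GZ(N/p)\cap\GI(p)$ is generated by $\sm{1}{1}{0}{1}$ and by its elements with upper right entry divisible by $p$. This identification respects $T$, $e_4$, $e_6$, $v$ and the action of $H$. Let $\fn\subset B'\cl0$ correspond to the ideal $\fm'$ of level $N/p$.

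\begin{proof}[Proof of Proposition \ref{local}]
Lemma \ref{rone} covers $r=1$, so let $r\geq2$.

For (1), we use induction on $r$. By Lemma \ref{tame} in level $N/p$, we have $B'\cl0/\fn=\kappa[v^{\pm1}]$. If $b\in B'_k$, then $b^p\in B'\cl0$, so $b^p\equiv\lambda^pv^{pk}\pmod{\fn}$ for some $\lambda\in\kappa$. Hence $b-\lambda v^k\in\fm'$; for $k<0$ we read $v^k$ as a lift to $B'\cl0$. This shows that $B'/\fm'=\kappa[v^{\pm1}]$. Taking invariants gives $B/\fm=\kappa[v^{\pm(p-1)}]=\kappa[T^{\pm1}]$.

For (2), let $r=2$. The form $u$ of Lemma \ref{units}(1), taken in level $p^2$, is a unit of $B'$ lying in $B'\cl1$. So $1,u,\dots,u^{p-1}$ is a basis of $B'$ over $B'\cl0$. Write $u^p\equiv\lambda^pv^p\pmod{\fn}$ with $\lambda\in\kappa^\times$. Then:
\[ B'/\fn B'=\kappa[v^{\pm1}][\theta]/(\theta^p-1),\qquad\theta=u/(\lambda v). \]
By \eqref{grading}, $[\alpha]\theta$ is a scalar multiple of $\theta^{\alpha^2}$. The scalar is $1$, since $\theta^p=1$. Therefore:
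\[ [\alpha](\theta-1)\equiv\alpha^2(\theta-1)\pmod{(\theta-1)^2}. \]
As $B'=B'\cl0+\fm'$, we have an $H$-equivariant exact sequence:
\[ \fn/\fn^2\to\fm'/\fm'^2\to(\theta-1)/(\theta-1)^2\to0. \]
In weight $k$ the last term is spanned by $v^k(\theta-1)$, on which $[\alpha]$ acts by $\alpha^{2-k}$. So its invariants lie in weights congruent to $2$ modulo $p-1$. The invariants of the first term lie in weights congruent to $2$, $4$ or $6$, by Lemmas \ref{rone} and \ref{tame}. Taking invariants and applying Lemma \ref{tame} proves (2).

For (3), let $r\geq3$, $c=N/p$ and $\sigma=\sm{1}{0}{c}{1}$. Since $p^2\mid c$, we have:
\[ \tau^{-1}\sigma\tau\sigma^{-1}=\begin{pmatrix}1-c/p+c^2/p^2&-c/p^2\\-c^2/p&1+c/p\end{pmatrix}\in\Gamma'. \]
Suppose that $h\in R'$ is supported on a class $a\neq0$ modulo $p$. Then $(h|\sigma)|\tau=e^{2\pi ia/p}h|\sigma$, so $h$ vanishes at the outer cusp $1/c$. By Lemma \ref{outer}, this cusp specializes to the single point defined by $\fm'$. Hence $B'\cl a\subset\fm'$ for all $a\neq0$. In particular $\fm'$ is homogeneous for the grading \eqref{grading}, and $\fm'/\fm'^2$ inherits that grading.

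If $\fm'/\fm'^2$ were concentrated in the class $0$, the same would be true of every $\fm'^j/\fm'^{j+1}$. Krull's intersection theorem in the noetherian domain $B'$ would then give $B'\cl1=0$. This is false, because $\Delta=q+\cdots$ has a non-zero component of class $1$.

So $(\fm'/\fm'^2)\cl a\neq0$ for some $a\neq0$. This is a module over $\kappa[v^{\pm1}]$, so it has a non-zero element $b$ in any prescribed even weight $k$. Now $[-1]$ fixes $b$, and by \eqref{grading} the elements $[\alpha]b$, for $\alpha\in\FF_p^\times/\{\pm1\}$, lie in distinct classes. Their sum is a non-zero invariant of weight $k$, and Lemma \ref{tame} finishes the proof.
\end{proof}

\subsection{The weights of the generators}

\begin{thm}\label{thmweight}
For $N\geq4$, the generating weight of $M(\GZ(N),\ZZ)$ is exactly $w=\max(2,P-1)$, and the ideal of relations is generated in degree at most $2w$.
\end{thm}
\begin{proof}
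Suppose that $P\geq5$. By Lemma \ref{periods}(2), the integer $n$ of Proposition \ref{bounds} is at most $w$ for every $p$. That proposition and Section \ref{formal} give both upper bounds. For $p=P$, Proposition \ref{local}(1) shows that all forms of positive weight less than $P-1$ vanish at $x$. Since $T_P$ does not, it is indecomposable.

Suppose that $P\leq3$ and $N>4$. Then $N$ is divisible by $6$, $8$ or $9$, so $\nu\geq4$. All periods equal $2$ by Lemma \ref{periods}(2). Lemma \ref{koszul} gives generation in weight $2$, and shows that $U_k=V*\Rb_{k-2}$ injects into $\Rb_k$ for $k\geq6$.

For $N=4$, there are forms $1+O(q)$ and $q+O(q^2)$ in $R_2$, and $R_{2j}$ has rank $j+1$. So $R$ is the polynomial ring on these two forms.
\end{proof}

\begin{lem}\label{indec}
Let $p\geq7$ divide $N$, and let $4\leq k\leq p-1$. The natural map $\Rb_k\to(B/\fm^2)_k$ induces a surjection $(C_+/C_+^2)_k\to(B/\fm^2)_k$. If $r\leq2$ and $k\geq8$, then $(C_+/C_+^2)_k=(B/\fm)_k$.
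\end{lem}
\begin{proof}
The point $x$ lies in $Z$, and $\Lambda^x$ is the homogeneous localization of $B/fB$ at $\fm$. We have $B_j\subset\fm$ for $0<j<p-1$. So $fB_{k-2}$ and the decomposable elements of $\Rb_k$ lie in $\fm^2$. The first claim follows, since $C_k$ maps onto $\Lambda^x_k$ by \eqref{CL}.

Let $r\leq2$ and $k\geq8$. For $y\neq x$ we have $n_y\leq6$, so $\Lambda^y_k$ is decomposable by Proposition \ref{bounds}(1). By Proposition \ref{local}(2) and Nakayama's lemma, $\fm\Lambda^x$ is generated in weights congruent to $2$, $4$, $6$ modulo $p-1$. Multiplying by powers of $T$, we may take the weights to be exactly $2$, $4$, $6$. Hence:
\[ (\fm\Lambda^x)_k\subset\Lambda^x_2\Lambda^x_{k-2}+\Lambda^x_4\Lambda^x_{k-4}+\Lambda^x_6\Lambda^x_{k-6}. \]
In each product both weights are positive and at least one is $4$ or more. So by \eqref{CL} each product is decomposable, which proves the second claim.
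\end{proof}

\begin{thm}\label{thmgens}
Let $N\geq2$, and let $k\geq8$ be even. A minimal set of generators of $M(\GZ(N),\ZZ)$ contains a form of weight $k$ if and only if $k+1$ is a prime factor of $N$ or $k<Q$. The forms of weight at most $6$ and the forms $T_p$, for $p\mid N$ and $p\geq11$, generate the algebra if and only if $Q\leq7$.
\end{thm}
\begin{proof}
A minimal set of generators contains a form of weight $k$ exactly when $(\Rb_+/\Rb_+^2)_k\neq0$ for some $p$. By Lemma \ref{periods} and Proposition \ref{bounds}(1), this space is zero unless $p\mid N$, $p\geq11$ and $k\leq p-1$. In that range we apply Lemma \ref{indec} and Proposition \ref{local}. If $r\leq2$, the space is zero for $k<p-1$, and it is a line spanned by $T_p$ for $k=p-1$. If $r\geq3$, it is non-zero for each $k$.

This proves the first statement, and the second one when $Q\leq7$. If $Q\geq11$, a generator of weight $8$ is needed, and no $T_p$ has this weight.
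\end{proof}

\subsection{The degrees of the relations}

\begin{thm}\label{thmrels}
Suppose that $P\geq7$. Choose a minimal set of generators of $M(\GZ(N),\ZZ)$, and let $\rho$ be the least integer such that the ideal of relations is generated in degree at most $\rho$. Then:
\[ \max(P+1,\,2Q-2)\leq\rho\leq\max(P+5,\,2Q-2). \]
If $N\geq13$ is a prime congruent to $1$ modulo $3$, then $\rho=N+5$.
\end{thm}
\begin{proof}
The generators have weight at most $P-1$, so the formalism of Section \ref{formal} applies in all degrees $k\geq P+1$.

For the upper bound we use Proposition \ref{bounds}(2). If $p\nmid N$ or $p\leq7$, then $n\leq6$, which gives the bound $12\leq P+5$. Otherwise $n=p-1$. If $r\geq3$, we get the bound $2p-2\leq2Q-2$. If $r\leq2$, Lemma \ref{indec} allows us to take $m=6$, and we get the bound $p+5$.

Next we show that $\rho\geq P+1$. Let $p=P$, and put $\fp=\fm\cap\Rb$, so that $\Rb/\fp=\kappa[T]$. Choose $f\in\Rb_2$ of the form $h(p^{r-1}z)$, with $h\neq0$ of level $p$. By Lemma \ref{rone} in level $p$:
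\[ f\in e_4B_{-2}+e_6B_{-4}\subset\fm^2. \]
So $T^jf\in\fp^2$ for some $j$. Define a linear map $\phi$ from $\bigoplus_{k\leq p-1}\Rb_k$ to $\kappa[T,\epsilon]/(\epsilon^2)$ as follows. In weights $0$ and $p-1$ it is reduction modulo $\fp$. In weight $2$ it is any map to $\kappa\epsilon$ with $\phi(f)=\epsilon$. In the other weights it is zero. Then $\phi$ respects all products of total weight at most $p-1$.

If $\rho\leq p-1$, then $\phi$ extends to a ring homomorphism on $\Rb$. Modulo $\epsilon$ this homomorphism is reduction modulo $\fp$, because the two agree on generators. So $\phi(\fp^2)=0$. This contradicts $\phi(T^jf)=T^j\epsilon$. As all degrees are even, $\rho\geq P+1$.

To show that $\rho\geq2Q-2$, we may now assume that $2Q-2>P+1$. Then $p=Q$ is at least $7$. By Proposition \ref{local}(3) and Lemma \ref{indec}, there is an element $b\in\Lambda^x_{p-1}$ such that $b$ and $t_x$ are linearly independent in $C_+/C_+^2$. The element
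\[ b*b-t_x*(b^2/t_x)\in U_{2p-2} \]
maps to zero in $C$. Its image under \eqref{symbol} is non-zero, so there is a new relation in degree $2p-2$.

Finally, let $N=p\geq13$ with $p\equiv1\pmod3$. The elliptic curve over $\kappa$ with $j=0$ is ordinary. It gives a point of $Y_\infty\setminus Y_0$, in the notation of Lemma \ref{rone}, at which all elements of $\Rb$ can be evaluated. Because of its automorphisms, the forms of weight not divisible by $6$ vanish there, whereas $E_6$ does not. We obtain a point $y\in Z$ of period $6$, necessarily different from $x$. The elements $t_x$ and $t_y$ are indecomposable, since their weights equal the periods of $x$ and $y$. So $t_x*t_y\in U_{p+5}$ has non-zero image under \eqref{symbol}. As $t_xt_y=0$ in $C$, there is a new relation in degree $p+5$.
\end{proof}

\section{Numerical examples}
The entries below are obtained from the theorems above. The first table gives the least numbers of relations of $M(\GI(N),\ZZ)$.
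\[\begin{array}{c|c|c|c|c}
N&(d_2,d_3,d_4,d_5)&\text{degree }4&\text{degree }5&\text{degree }6\\ \hline
5&(3,4,5,6)&1&6&10\\
7&(5,7,9,11)&6&24&28\\
9&(7,10,13,16)&15&54&55\\
11&(10,15,20,25)&35&125&120\\
13&(13,20,27,34)&64&226&210
\end{array}\]
These agree with the numbers computed over $\ZZ[\frac1N]$ in \cite{rustom2}, except that the last two entries in degree $6$ are $121$ and $212$ there. The algorithm used there returns a Gr\"obner basis, which need not be a minimal set of relations.

The second table concerns $M(\GZ(N),\ZZ)$, and shows the effect of a cube in the level.
\[\begin{array}{c|c|c|c}
N&\text{generating weight}&\text{weights}\geq8\text{ of generators}&\rho\\ \hline
13&12&12&18\\
11\cdot13&12&10,12&14\text{ to }18\\
11^2&10&10&12\text{ to }16\\
11^3&10&8,10&20\\
11^3\cdot17&16&8,10,16&20\text{ or }22\\
17^3&16&8,10,12,14,16&32
\end{array}\]

\end{document}
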